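\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\bKK}{{\boldsymbol{\mathcal K}}}
\newcommand{\XXXX}{{\mathfrak X}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{{\mathrm{var}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
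\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mixing for dynamical systems driven by bounded noises with memory:
a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Gao and Kuksin on exponential mixing
for dissipative systems driven by bounded, possibly non-stationary, noises with
fading memory. Under linearised controllability, mixing holds in total
variation if the phase space is finite-dimensional, and in the dual-Lipschitz
distance in general. We derive both results from one gradient estimate for the
transition operators on the space of pairs (state, past of the noise). The
estimate comes from a single integration by parts. No coupling is constructed,
and no theorem on images of measures is needed.
\end{abstract}

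\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper returns to the mixing theorems of Gao and Kuksin \cite{GK26} for
dynamical systems whose driving noise is bounded and remembers its past. Given
Hilbert spaces $H$ and $E$ and a $C^2$ map $S:H\times E\to H$, these theorems
concern the recursion
\begin{equation}\label{intro-sys}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,\qquad u_0=v,
\end{equation}
where $\{\eta_k\}_{k\in\Z}$ is a random process in $E$. Randomly forced
differential equations fit this scheme through their time-one maps; see
\cite[Section~6]{GK26}. The question is how fast the law of $u_k=u_k(v)$
forgets $v$.

For independent $\eta_k$ the solutions are Markov chains, and an extensive
theory is available \cite{MT93,KS12}. In that setting, bounded noises were
treated by controlling the linearised system in \cite{Shi15,KNS20,KZ20}. For
correlated noises, particular models were studied in \cite{EPR99,Hai05}.
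Kuksin and Shirikyan obtained a general theorem for stationary bounded noises
in \cite{KS25}, and upgraded it to total variation in finite dimension in
\cite{KS26}. Gao and Kuksin then removed stationarity, weakened the other
assumptions and simplified the argument.\footnote{There is also a recent
preprint \cite{Kuk26} on this subject, whose text we have not seen. Our
comparisons refer to \cite{KS25,KS26,GK26}.}

Our goal is to prove their two main results, \cite[Theorems~3.3 and~5.2]{GK26},
by a much shorter route. The noise takes values in a compact set $\KK$, the
system preserves a compact set $X$, and the unforced dynamics is attracted to
the origin. The remaining assumptions, stated precisely in Sections~\ref{s1}
and~\ref{s3}, are roughly as follows.
\begin{description}
\item[(SF)] The conditional law of $\eta_{l+1}$ is Lipschitz, in total
variation, as a function of the past. In the distance between two pasts, the
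values $j$ steps back have weight $\alpha^j$, where $\alpha<1$.
\item[(RZ)] Whatever its past, the noise has a positive chance of spending a
long stretch of time near zero.
\item[(LCR)] Along some finite-dimensional space $F\subset E$ the conditional
laws have Lipschitz densities, and the derivative of $S$ in the noise maps $F$
onto $H$.
\end{description}

\noindent{\bf Theorem A.} {\it Let $\dim H<\infty$. Under these assumptions
there are $C,\gamma>0$ and a two-sided solution $\{\hat u_k\}_{k\in\Z}$,
driven by a copy of the noise, such that}
$$
\|\DD(u_k(v))-\DD(\hat u_k)\|_{\var}\le Ce^{-\gamma k},\qquad v\in X,\quad k\ge0 .
$$

In infinite dimension (LCR) is replaced by two conditions. The first, (DLP),
asks for Lipschitz densities along an increasing sequence of finite-dimensional
spaces. The second, (ALC), asks that these spaces approximately control finitely
many determining modes.
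\smallskip

\noindent{\bf Theorem B.} {\it With {\rm(DLP)} and {\rm(ALC)} in place of
{\rm(LCR)}, Theorem~A holds for $H$ of any dimension, in the dual-Lipschitz
distance.}
\smallskip

The full statements are Theorems~\ref{tA} and~\ref{tB}. They include random
initial states, segments of trajectories, and uniqueness of the law of $\hat u$.

The proof in \cite{GK26} adjoins the past of the noise to the state and couples
two copies of the resulting Markov chain. It uses a nonlinear stabilisation
lemma, an estimate for transformations of measures taken from \cite{KS25},
measurable maximal couplings and their gluing, a stopping-time argument, and a
Kantorovich functional. Total variation is reached afterwards, through a theorem
of \cite{KS26} on densities of image measures.

We keep the enlarged state space but follow observables instead of pairs of
trajectories. If $g$ is a function of the state $u$ and the past $\xxi$, and $P$
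is a one-step transition operator, we show that
\begin{align*}
\Lip_\xxi Pg&\le\alpha\Lip_\xxi g+C\osc g,\\
\Lip_u Pg&\le q\Lip_u g+C(\Lip_\xxi g+\osc g),\qquad q<1 .
\end{align*}
The first inequality is immediate from (SF). For the second we trade a
derivative in $u$ for a derivative in the noise, up to an error of relative size
$q$, and integrate by parts. Recurrence to zero decreases $\osc g$, so a suitable
combination of the three seminorms contracts. This gives Theorem~B. In finite
dimension the trade is exact and $q=0$. Then $\Lip_ug$ drops out of the
estimates, and the same computation gives Theorem~A.

Several ideas here are borrowed. The enlarged space, and the compensation of a
change of state by a finite-dimensional change of the noise, are those of
\cite{KS25,GK26}. Lemma~\ref{l-rec} is the first step in the proof of
\cite[Proposition~4.5]{GK26}. Inequalities of the above type go back to Doeblin
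and Fortet \cite{DF37} and to Ionescu Tulcea and Marinescu \cite{ITM50}. Hairer
and Mattingly \cite{HM06} obtained them for white-forced PDEs by a Malliavin
integration by parts, and showed in \cite[Theorem~2.5]{HM08} that together with
irreducibility they yield a contraction. Section~\ref{s-end} adapts that last
argument. What we add is that, for bounded noises with memory, such an estimate
holds in a single time step, has an elementary proof, and covers both theorems
at once. No result of the papers cited above is used in the proofs.

\subsection*{Notation and conventions}
Hilbert spaces are real and separable. We write $\LL(H,F)$ for the bounded
operators from $H$ to $F$, $\ell_F$ for the Lebesgue measure on a
finite-dimensional space $F$, and $\DD(\zeta)$ for the law of $\zeta$. For a real
function, $\osc f=\sup f-\inf f$. Finite products of metric spaces carry the sum
of the distances. For probability measures on a compact metric space we set
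$$
\|\mu-\nu\|_{\var}=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|,\qquad
\|\mu-\nu\|_L^*=\sup_{\|f\|_\infty+\Lip f\le1}|\langle f,\mu-\nu\rangle| .
$$
Recall that $|\langle f,\mu-\nu\rangle|\le\|\mu-\nu\|_{\var}\osc f$, and that
$\|\mu-\nu\|_{\var}$ is the supremum of $|\langle f,\mu-\nu\rangle|$ over
Lipschitz functions $f$ with values in $[0,1]$. Constants never depend on the
initial or current time, the initial state, or the observable.

\section{The setting}\label{s1}

Let $S:H\times E\to H$ be a $C^2$ map of the variables $(u,y)$. Let $X\subset H$
and $\KK\subset E$ be compact sets that contain the origins and satisfy
$S(X\times\KK)\subset X$. Let $\{\eta_k\}_{k\in\Z}$ be a process in $\KK$, and
let $\pi_k$ be the $\sigma$-algebra generated by $\eta_l$, $l\le k$. For
$\tau\in\Z$ we consider the system
\begin{equation}\label{sys}
u_k=S(u_{k-1},\eta_k),\qquad k\ge\tau+1 .
\end{equation}
We denote by $S_n(u;y_1,\dots,y_n)$ the point reached from $u$ in $n$ steps when
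the noise takes the values $y_1,\dots,y_n$.

\begin{definition}
A {\it solution starting at time $\tau$} is a process $\{u_k\}_{k\ge\tau}$
satisfying \eqref{sys}, with $u_\tau$ a $\pi_\tau$-measurable random point of
$X$. The noise may be replaced here by any process with the same law, on any
probability space. Thus the weak solutions of \cite{GK26} are included.
\end{definition}

The past $\eeta_l=(\dots,\eta_{l-1},\eta_l)$ is a point of the compact space
$\bKK=\KK^{\Z_-}$, whose distance is
$$
\dd(\xxi,\xxi')=\sum_{j\le0}\alpha^{|j|}\|\xi_j-\xi_j'\|
$$
for a fixed $\alpha\in(0,1)$. If $\xxi y$ denotes the past $\xxi$ followed by
the new value $y\in\KK$, then
\begin{equation}\label{concat}
\dd(\xxi y,\xxi'y')=\alpha\,\dd(\xxi,\xxi')+\|y-y'\| .
\end{equation}

\begin{description}
\item[(SF) Strong Feller property.] {\sl The conditional laws
$Q_l(\xxi;\cdot)=\IP\{\eta_{l+1}\in\cdot\mid\eeta_l=\xxi\}$ have versions,
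which are probability measures on $\KK$ defined for all $\xxi\in\bKK$, such that}
$$
\|Q_l(\xxi;\cdot)-Q_l(\xxi';\cdot)\|_{\var}\le C_0\,\dd(\xxi,\xxi'),
\qquad l\in\Z,\quad\xxi,\xxi'\in\bKK .
$$
\end{description}

We fix these versions. Given $\eeta_l=\xxi$, the next $s$ values of the noise
have the law
$$
Q_l^s(\xxi;\dd\vec y\,)=Q_l(\xxi;\dd y_1)\,Q_{l+1}(\xxi y_1;\dd y_2)\cdots
Q_{l+s-1}(\xxi y_1\dots y_{s-1};\dd y_s).
$$
Replace $\xxi$ by $\xxi'$ in this product one factor at a time. By (SF) and
\eqref{concat}, the replacement in the $j$-th factor changes the measure by at
most $C_0\alpha^{j-1}\dd(\xxi,\xxi')$ in total variation. Hence, for every $s$,
\begin{equation}\label{SFs}
\|Q_l^s(\xxi;\cdot)-Q_l^s(\xxi';\cdot)\|_{\var}\le\frac{C_0}{1-\alpha}\,\dd(\xxi,\xxi').
\end{equation}

\begin{description}
\item[(RZ) Recurrence to zero.] {\sl For every $n\ge1$ and $\delta>0$ there are
$s\ge0$ and $p>0$ such that}
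$$
Q_l^{s+n}\bigl(\xxi;\{\|y_j\|<\delta\text{ for }s<j\le s+n\}\bigr)\ge p,
\qquad l\in\Z,\quad\xxi\in\bKK .
$$
\end{description}

\section{The Markovian lifting}\label{s2}

On bounded Borel functions on $\XXXX=X\times\bKK$ define the operators
$$
P_lg(u,\xxi)=\int_\KK g\bigl(S(u,y),\xxi y\bigr)\,Q_l(\xxi;\dd y),
\qquad P_{\tau,k}=P_\tau P_{\tau+1}\cdots P_{k-1},
$$
with $P_{\tau,\tau}=I$. If $\{u_k\}$ is a solution starting at time $\tau$, then
$U_k=(u_k,\eeta_k)$ is $\pi_k$-measurable, so
$\E\{g(U_{k+1})\mid\pi_k\}=P_kg(U_k)$ by the definition of $Q_k$. It follows that
$\E g(U_k)=\E(P_{\tau,k}g)(U_\tau)$. Therefore any two solutions starting at time
$\tau$ satisfy
\begin{equation}\label{two}
|\E g(U_k)-\E g(U_k')|\le\osc P_{\tau,k}g,\qquad k\ge\tau .
\end{equation}

For a function $g$ on $\XXXX$, let $\Lip_ug$ be the supremum over $\xxi$ of the
Lipschitz constants of $g(\cdot,\xxi)$, and define $\Lip_\xxi g$ symmetrically.
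Since $\XXXX$ is a product,
\begin{equation}\label{lip}
|g(u,\xxi)-g(u',\xxi')|\le(\Lip_ug)\,\|u-u'\|+(\Lip_\xxi g)\,\dd(\xxi,\xxi').
\end{equation}

\section{Main results}\label{s3}

\subsection{Mixing for system \eqref{sys}, and decay of observables for its lifting}

Let $F\subset E$ be a finite-dimensional subspace, and write $y=y^\perp+x$ with
$y^\perp\in F^\perp$ and $x\in F$. We call $F$ {\it regular} if there is a number
$\Lambda$ such that every measure $Q_l(\xxi;\cdot)$ disintegrates as
\begin{equation}\label{disint}
Q_l(\xxi;\dd y)=Q_l^\perp(\xxi;\dd y^\perp)\,\rho_l(\xxi,y^\perp,x)\,\ell_F(\dd x),
\end{equation}
where $Q_l^\perp$ is the projection of $Q_l$ to $F^\perp$ and, for almost every
$y^\perp$, the probability density $\rho_l(\xxi,y^\perp,\cdot)$ is
$\Lambda$-Lipschitz on $F$. The measure is carried by $\KK$ and the densities are
continuous. So, for almost every $y^\perp$, the density vanishes outside the
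compact set $\{x:y^\perp+x\in\KK\}$.

\begin{description}
\item[(GD) Global dissipation.] {\sl There are $n_0\ge1$ and $c<1$ such that
$\|S_{n_0}(u;0,\dots,0)\|\le c\|u\|$ for $u\in X$.}
\item[(LCR) Linearised controllability and regularity.] {\sl There is a regular
subspace $F$ that $D_yS(u,y)$ maps onto $H$ for every $(u,y)\in X\times\KK$.}
\item[(DLP) Decomposability and Lipschitz property.] {\sl There is an increasing
sequence of regular subspaces $F_n\subset E$. The number $\Lambda$ may depend
on $n$.}
\item[(ALC) Approximate linearised controllability.] {\sl There are a
finite-dimensional subspace $G\subset H$, with orthogonal projection $\Pi_G$, and
a number $\varkappa\in(0,1)$ such that, for every $(u,y)\in X\times\KK$,}
$$
\|(I-\Pi_G)D_uS(u,y)\|\le\varkappa,\qquad
G\subset\overline{D_yS(u,y)\bigl(\textstyle\bigcup_nF_n\bigr)} .
$$
\end{description}

These conditions are implied by those with the same names in \cite{KS25,GK26}
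in the form used in \cite{GK26}. There the densities are required to be Lipschitz
in all their arguments, (GD) is imposed on all of $H$, and controllability is
imposed on a neighbourhood of $X\times\KK$.

\begin{theorem}\label{tA}
Let $\dim H<\infty$, and assume {\rm(SF), (RZ), (GD)} and {\rm(LCR)}. Then there
are $C,\gamma>0$ and a process $\{(\hat u_k,\hat\eta_k)\}_{k\in\Z}$ in
$X\times\KK$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The process $\hat\eta$ has the same law as $\eta$, and almost
surely $\hat u_k=S(\hat u_{k-1},\hat\eta_k)$ for all $k\in\Z$.
\item[\rm(ii)] For any $\tau\in\Z$, any solution $\{u_k\}$ starting at time
$\tau$, and all $k\ge\tau$, $s\ge0$,
\begin{equation}\label{mixA}
\|\DD(u_k,\dots,u_{k+s})-\DD(\hat u_k,\dots,\hat u_{k+s})\|_{\var}
\le Ce^{-\gamma(k-\tau)} .
\end{equation}
The same holds with $\hat u$ replaced by any other solution starting at time
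$\tau$.
\end{enumerate}
The law of $\hat u$ is uniquely determined by \eqref{mixA}, and even by the
weaker estimate \eqref{mixB} below.
\end{theorem}

\begin{theorem}\label{tB}
Let $\dim H\le\infty$, and assume {\rm(SF), (RZ), (GD), (DLP)} and {\rm(ALC)}.
Then the conclusions of Theorem~\ref{tA} hold with \eqref{mixA} replaced by
\begin{equation}\label{mixB}
\|\DD(u_k,\dots,u_{k+s})-\DD(\hat u_k,\dots,\hat u_{k+s})\|_L^*
\le C_se^{-\gamma(k-\tau)} .
\end{equation}
\end{theorem}

Theorem~\ref{tB} contains \cite[Theorem~5.2]{GK26}. Theorem~\ref{tA} contains
\cite[Theorem~3.3]{GK26}, which asserts \eqref{mixA} for $s=0$ and \eqref{mixB}
for all $s$; recall that $\|\cdot\|_L^*\le2\|\cdot\|_{\var}$. Both theorems
follow from one statement about the operators $P_l$.

\begin{theorem}\label{tL}
Under the hypotheses of either theorem there are $q\in[0,1)$ and $C,\gamma>0$
such that, for every Lipschitz function $g$ on $\XXXX$ and all $k\ge\tau+1$, the
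function $h=P_{\tau,k}g$ satisfies
\begin{equation}\label{decay}
\osc h+\Lip_\xxi h+\Lip_uh\le Ce^{-\gamma(k-\tau)}
\bigl(\osc g+\Lip_\xxi g+q\Lip_ug\bigr).
\end{equation}
Under the hypotheses of Theorem~\ref{tA} one can take $q=0$.
\end{theorem}

\begin{remark}
By duality, \eqref{decay} gives
$$
\|P_{\tau,k}^*\mu-P_{\tau,k}^*\mu'\|_L^*\le C'e^{-\gamma(k-\tau)}\|\mu-\mu'\|_L^*
$$
for probability measures $\mu,\mu'$ on $\XXXX$. This is the mixing estimate for
the lifted chain in \cite[Theorems~3.5 and~5.3]{GK26}, which is used there to
pass to continuous time.
\end{remark}

\subsection{Derivation of Theorems \ref{tA} and \ref{tB} from Theorem \ref{tL}}

The case $k=\tau$ is covered by enlarging the constants, so let $k\ge\tau+1$.
\smallskip

{\it Step 1: Two solutions.} Given a Lipschitz function $f:X^{s+1}\to[0,1]$, put
$$
g(u,\xxi)=\int_{\KK^s}f\bigl(u,S_1(u;y_1),\dots,S_s(u;y_1,\dots,y_s)\bigr)\,
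Q_k^s(\xxi;\dd\vec y\,),
$$
with $g=f(u)$ if $s=0$. Conditioning on $\pi_k$ shows that
$\E f(u_k,\dots,u_{k+s})=\E g(U_k)$. We have $\osc g\le1$, and
$\Lip_\xxi g\le C_0/(1-\alpha)$ by \eqref{SFs}. Since $S$ is Lipschitz on the
compact set $X\times\KK$, we also have $\Lip_ug\le L_s\Lip f$ for some constant
$L_s$. By \eqref{two} and \eqref{decay}, any two solutions starting at time
$\tau$ satisfy
\begin{equation}\label{key}
|\E f(u_k,\dots,u_{k+s})-\E f(u_k',\dots,u_{k+s}')|
\le C'\,(1+qL_s\Lip f)\,e^{-\gamma(k-\tau)},
\end{equation}
where $C'$ does not depend on $s$.
\smallskip

{\it Step 2: The process $\hat u$.} For $\sigma\in\Z$, let $u^\sigma_j=0$ if
$j\le\sigma$, and $u^\sigma_j=S(u^\sigma_{j-1},\eta_j)$ if $j>\sigma$. The laws
of $\{(u_j^\sigma,\eta_j)\}_{j\in\Z}$ are measures on the compact metrisable space
$(X\times\KK)^\Z$, so they converge weakly along some sequence
$\sigma\to-\infty$. Let $(\hat u,\hat\eta)$ have the limit law. The second
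marginal does not depend on $\sigma$. Each relation $u_j=S(u_{j-1},\eta_j)$
defines a closed set, which has full measure as soon as $\sigma<j$, and hence
also in the limit. This proves~(i).

If $\sigma\le\tau$, then $\{u^\sigma_j\}_{j\ge\tau}$ is a solution starting at
time $\tau$. So \eqref{key} holds with $u'=u^\sigma$ and, in the limit, with
$u'=\hat u$.
\smallskip

{\it Step 3: Conclusion.} If $q=0$, the supremum of \eqref{key} over all $f$
gives \eqref{mixA}. For any $q$, applying \eqref{key} to $(1+f)/2$, where
$\|f\|_\infty+\Lip f\le1$, gives \eqref{mixB}. Finally, \eqref{mixB} with
$u=u^\tau$ shows that
$$
\DD(\hat u_k,\dots,\hat u_{k+s})=\lim_{\tau\to-\infty}\DD(u^\tau_k,\dots,u^\tau_{k+s}),
$$
which determines the law of $\hat u$. If $\eta$ is stationary, this formula also
shows that $\hat u$ is stationary. \qed

\section{Proof of Theorem \ref{tL}}\label{s4}

We first choose the direction in which to differentiate the noise. We then prove
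the gradient estimate, and finally combine it with recurrence. Throughout,
$Z=X\times\KK$.

\subsection{Linearised stabilisation}

\begin{lemma}\label{l-B}
There are a regular subspace $F$, a number $q\in[0,1)$, an open set $W\supset Z$
in $H\times E$, and a $C^1$ map $B:W\to\LL(H,F)$ such that
\begin{equation}\label{feedback}
\|D_uS(z)-D_yS(z)B(z)\|\le q,\qquad z\in W .
\end{equation}
Under the hypotheses of Theorem~\ref{tA} one can take $q=0$.
\end{lemma}

\begin{proof}
Under (LCR), the operator $A=D_yS|_F$ is onto $H$ on an open set $W\supset Z$,
and $B=A^*(AA^*)^{-1}D_uS$ satisfies \eqref{feedback} with $q=0$.

Under (DLP) and (ALC), let $q=(1+\varkappa)/2$. Fix $z\in Z$, and write
$T=D_uS(z)$ and $A=D_yS(z)$. Approximating the vectors of a basis of $G$ by
elements of $A(\bigcup_nF_n)$, we find $n$ and a linear map $R:G\to F_n$ with
$\|I-AR\|_{\LL(G,H)}\|T\|<q-\varkappa$. For $B_z=R\,\Pi_GT$, the operator
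$$
T-AB_z=(I-\Pi_G)T+(I-AR)\Pi_GT
$$
has norm less than $q$. By continuity, the constant operator $B_z$ satisfies
\eqref{feedback} on an open ball centred at $z$. Cover $Z$ by finitely many such
balls, with centres $z_j$ and radii $r_j$. Let $W$ be their union, and let $F$ be
the largest of the spaces $F_n$ that occur. The functions
$\psi_j(z)=\max\{0,r_j^2-\|z-z_j\|^2\}^2$, with the Hilbert norm of $H\times E$,
are $C^1$, and $\psi_j$ is positive exactly on the $j$-th ball. Condition
\eqref{feedback} is convex in $B(z)$, so it holds for
$B=\sum_j\psi_jB_{z_j}\big/\sum_j\psi_j$.
\end{proof}

Since $Z$ is compact, there are $r,K>0$ such that the $r$-neighbourhood of $Z$
lies in $W$, and $\|B\|\le K$, $\|DB\|\le K$ on this neighbourhood.

\subsection{The gradient estimate}

\begin{proposition}\label{p-grad}
There is $C_1>0$ such that, for every $l\in\Z$ and every Lipschitz function $g$
on $\XXXX$,
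\begin{align}
\Lip_\xxi P_lg&\le\alpha\Lip_\xxi g+C_1\osc g,\label{g-xi}\\
\Lip_uP_lg&\le q\Lip_ug+C_1(\Lip_\xxi g+\osc g).\label{g-u}
\end{align}
\end{proposition}

\begin{proof}
Write $a=\Lip_ug$, $b=\Lip_\xxi g$ and $\omega=\osc g$. Subtracting a constant,
we assume that $0\le g\le\omega$. In the definition of $P_lg$, replacing $\xxi$
by $\xxi'$ in the integrand costs at most $\alpha b\,\dd(\xxi,\xxi')$, by
\eqref{concat}. Replacing it in the measure costs at most
$C_0\omega\,\dd(\xxi,\xxi')$, by (SF). This proves \eqref{g-xi}.

To prove \eqref{g-u}, fix $l$ and $\xxi$. Put $Q=Q_l(\xxi;\cdot)$ and
$\Phi(v,y)=g(v,\xxi y)$ for $(v,y)\in Z$, so that
$$
P_lg(u,\xxi)=J(u):=\int_\KK\Phi\bigl(S(u,y),y\bigr)\,Q(\dd y).
$$
We must show that
\begin{equation}\label{goal}
|J(u)-J(u')|\le\bigl(qa+C_1(b+\omega)\bigr)\|u-u'\|,\qquad u,u'\in X .
\end{equation}

{\it Step 1: Smoothing.} By \eqref{concat} and \eqref{lip}, the function $\Phi$
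is $a$-Lipschitz in $v$ and $b$-Lipschitz in $y$. McShane's formula \cite{McS34}
$$
(v,y)\mapsto\min\Bigl\{\omega,\ \inf_{(v',y')\in Z}
\bigl(\Phi(v',y')+a\|v-v'\|+b\|y-y'\|\bigr)\Bigr\}
$$
extends it to $H\times E$, with the same two constants and with values in
$[0,\omega]$. Compose the extension with the orthogonal projections onto the
first $n$ vectors of Hilbert bases of $H$ and $E$, and mollify at scale $1/n$ in
these finitely many variables. The resulting smooth functions obey the same
bounds, and converge to $\Phi$ uniformly on the compact set $Z$. Inequality
\eqref{goal} involves only the values of $\Phi$ on $Z$, so it passes to this
limit. We may therefore assume that
$$
\Phi\in C^1(H\times E),\qquad0\le\Phi\le\omega,\qquad
\|D_1\Phi\|\le a,\qquad\|D_2\Phi\|\le b,
$$
where $D_1$ and $D_2$ are the two partial derivatives. Then $J$ is a $C^1$
function on $H$.
\smallskip

{\it Step 2: Integration by parts.} Let $u\in H$ be at distance less than $r$
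from $X$, and let $w\in H$ be a unit vector. For $y$ near $\KK$ set
$$
\varphi(y)=\Phi\bigl(S(u,y),y\bigr),\qquad\beta(y)=B(u,y)w\in F .
$$
By the chain rule, $D\varphi\,\beta=D_1\Phi\,D_yS\,Bw+D_2\Phi\,\beta$. Hence
\begin{align*}
DJ(u)w&=\int D_1\Phi\,D_uS\,w\,\dd Q\\
&=\int D_1\Phi\,(D_uS-D_yS\,B)w\,\dd Q-\int D_2\Phi\,\beta\,\dd Q
+\int D\varphi\,\beta\,\dd Q .
\end{align*}
In absolute value, the first term is at most $qa$, by \eqref{feedback}, and the
second is at most $Kb$. We evaluate the third on the fibres $y^\perp+F$, using
\eqref{disint}. On almost every fibre, $\rho=\rho_l(\xxi,y^\perp,\cdot)$ is a
$\Lambda$-Lipschitz probability density that vanishes off $\KK$. So $\rho\beta$,
extended by zero, is a compactly supported Lipschitz vector field on $F$, and
\begin{align*}
\Bigl|\int_F(D\varphi\,\beta)\,\rho\,\dd\ell_F\Bigr|
&=\Bigl|\int_F\varphi\,\bigl(\rho\diver\beta+\langle\nabla\rho,\beta\rangle\bigr)\,
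\dd\ell_F\Bigr|\\
&\le\omega K(\dim F+\Lambda V)=:C_2\,\omega .
\end{align*}
Here $V$ is the volume of the ball in $F$ of radius $\max_{y\in\KK}\|y\|$.
Integrating over $y^\perp$, we conclude that
$$
\|DJ(u)\|\le qa+Kb+C_2\,\omega
$$
on the $r$-neighbourhood of $X$.

If $u,u'\in X$ and $\|u-u'\|<r$, the segment $[u,u']$ lies in this neighbourhood,
and we integrate the last bound along it. If $\|u-u'\|\ge r$, then
$|J(u)-J(u')|\le\omega\le r^{-1}\omega\|u-u'\|$. So \eqref{goal} and \eqref{g-xi}
hold with $C_1=\max\{C_0,K,C_2,r^{-1}\}$.
\end{proof}

\subsection{Recurrence}

Let $\mathbf 0$ be the zero past, and put
$\Gamma_\e=\{(u,\xxi)\in\XXXX:\|u\|\le\e,\ \dd(\xxi,\mathbf0)\le\e\}$.

\begin{lemma}\label{l-rec}
For every $\e>0$ there are $m\ge1$ and $p\in(0,1]$ such that
$P_{l,l+m}\mathbf1_{\Gamma_\e}\ge p$ on $\XXXX$ for all $l\in\Z$.
\end{lemma}

\begin{proof}
By (GD) there is $n$ such that $\|S_n(v;0,\dots,0)\|\le\e/2$ for all $v\in X$,
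and $\alpha^n\diam\bKK\le\e/2$. By the uniform continuity of $S_n$ on
$X\times\KK^n$, there is a positive $\delta\le(1-\alpha)\e/2$ such that
$\|S_n(v;y_1,\dots,y_n)\|\le\e$ whenever $v\in X$ and all $\|y_j\|<\delta$. For
such $y_j$ and any $\xxi$ we also have
$$
\dd(\xxi y_1\dots y_n,\mathbf0)\le\alpha^n\diam\bKK+\delta/(1-\alpha)\le\e .
$$
Thus $n$ consecutive values of the noise of norm less than $\delta$ bring any
point of $\XXXX$ into $\Gamma_\e$. Take $s$ and $p$ from (RZ), and let $m=s+n$.
\end{proof}

\subsection{End of the proof of Theorem \ref{tL}}\label{s-end}

Fix $\lambda$ with $\max\{\alpha,q\}<\lambda<1$, and define
$$
M=\frac{C_1}{\lambda-\alpha},\qquad N=\frac{C_1(M+1)}{\lambda-q},\qquad
[g]=\max\Bigl\{\osc g,\ \frac{\Lip_\xxi g}M,\ \frac{\Lip_ug}N\Bigr\}.
$$
Let $[g]\le1$. A Markov operator does not increase the oscillation, so
Proposition~\ref{p-grad} and the choice of $M$ and $N$ give
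\begin{equation}\label{one}
\osc P_lg\le1,\qquad\Lip_\xxi P_lg\le\lambda M,\qquad\Lip_uP_lg\le\lambda N .
\end{equation}
In particular, no $P_l$ increases the seminorm $[\,\cdot\,]$, and \eqref{one}
remains true for every non-empty product of these operators.

Apply Lemma~\ref{l-rec} with $\e=\frac1{4(M+N)}$, and write $\Gamma=\Gamma_\e$.
Then
$$
(1-p)\inf g+p\inf_\Gamma g\ \le\ P_{l,l+m}g\ \le\ (1-p)\sup g+p\sup_\Gamma g .
$$
By \eqref{lip}, the oscillation of $g$ on $\Gamma$ is at most
$2\e(M+N)=\frac12$. Hence $\osc P_{l,l+m}g\le1-p/2$. Combining this with
\eqref{one} and using homogeneity, we get, for every Lipschitz function $g$,
$$
[P_{l,l+m}g]\le\theta\,[g],\qquad\theta=\max\{\lambda,1-p/2\}<1 .
$$
Since $P_{\tau,k}=P_{\tau,k-1}P_{k-1}$, iteration yields
$$
[P_{\tau,k}g]\le\theta^{\lfloor(k-1-\tau)/m\rfloor}\,[P_{k-1}g].
$$
Finally, by Proposition~\ref{p-grad} once more,
$$
[P_{k-1}g]\le C\bigl(\osc g+\Lip_\xxi g+q\Lip_ug\bigr).
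$$
This proves \eqref{decay} with $\gamma=m^{-1}\ln(1/\theta)$ and with the number
$q$ of Lemma~\ref{l-B}. \qed

\begin{remark}
The second derivative of $S$ was used only to make $A^*(AA^*)^{-1}D_uS$ a $C^1$
map in Lemma~\ref{l-B}. Theorem~\ref{tB} therefore holds for $S$ of class $C^1$.
\end{remark}

\begin{thebibliography}{KNS20}
\addcontentsline{toc}{section}{References}
\footnotesize

\bibitem[DF37]{DF37} W. Doeblin and R. Fortet, {\it Sur des cha\^ines \`a
liaisons compl\`etes}, Bull. Soc. Math. France {\bf65} (1937), 132--148.

\bibitem[EPR99]{EPR99} J.-P. Eckmann, C.-A. Pillet, and L. Rey-Bellet,
{\it Non-equilibrium statistical mechanics of anharmonic chains coupled to two
heat baths at different temperatures}, Comm. Math. Phys. {\bf201} (1999),
657--697.

\bibitem[GK26]{GK26} P. Gao and S. Kuksin, {\it Long-time behaviour of dynamical
systems driven by bounded mixing noises}, arXiv:2607.05981 (2026).

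\bibitem[Hai05]{Hai05} M. Hairer, {\it Ergodicity of stochastic differential
equations driven by fractional Brownian motion}, Ann. Probab. {\bf33} (2005),
703--758.

\bibitem[HM06]{HM06} M. Hairer and J. C. Mattingly, {\it Ergodicity of the 2D
Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math.
{\bf164} (2006), 993--1032.

\bibitem[HM08]{HM08} M. Hairer and J. C. Mattingly, {\it Spectral gaps in
Wasserstein distances and the 2D stochastic Navier--Stokes equations}, Ann.
Probab. {\bf36} (2008), 2050--2091.

\bibitem[ITM50]{ITM50} C. T. Ionescu Tulcea and G. Marinescu, {\it Th\'eorie
ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of
Math. {\bf52} (1950), 140--147.

\bibitem[KNS20]{KNS20} S. Kuksin, V. Nersesyan, and A. Shirikyan,
{\it Exponential mixing for a class of dissipative PDEs with bounded degenerate
noise}, Geom. Funct. Anal. {\bf30} (2020), 126--187.

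\bibitem[KS12]{KS12} S. Kuksin and A. Shirikyan, {\it Mathematics of
Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[KS25]{KS25} S. Kuksin and A. Shirikyan, {\it Mixing for dynamical
systems driven by stationary noises}, Geom. Funct. Anal. {\bf35} (2025),
1346--1399.

\bibitem[KS26]{KS26} S. Kuksin and A. Shirikyan, {\it Markovian reduction and
exponential mixing in total variation for random dynamical systems},
arXiv:2507.09707.

\bibitem[Kuk26]{Kuk26} S. Kuksin, {\it Long-time behaviour of solutions for
equations with randomness}, arXiv:2611.14396 (2026).

\bibitem[KZ20]{KZ20} S. Kuksin and H. Zhang, {\it Exponential mixing for
dissipative PDEs with bounded non-degenerate noise}, Stochastic Process. Appl.
{\bf130} (2020), 4721--4745.

\bibitem[McS34]{McS34} E. J. McShane, {\it Extension of range of functions},
Bull. Amer. Math. Soc. {\bf40} (1934), 837--842.

\bibitem[MT93]{MT93} S. P. Meyn and R. L. Tweedie, {\it Markov Chains and
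Stochastic Stability}, Springer, London, 1993.

\bibitem[Shi15]{Shi15} A. Shirikyan, {\it Control and mixing for 2D
Navier--Stokes equations with space-time localised noise}, Ann. Sci. \'Ec. Norm.
Sup\'er. {\bf48} (2015), 253--280.

\end{thebibliography}
\end{document}
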